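\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{{\cal J}}
\newcommand{\A}{{\cal A}}
\newcommand{\G}{{\cal G}}
\newcommand{\E}{{\cal E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Symmetric supercritical problems without\\ the Ambrosetti--Rabinowitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the even functionals
\[
\J_\lambda(u)=\int_\Omega A(x,u,\nabla u)\,dx-\lambda\int_\Omega G(x,u)\,dx
\]
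on $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$, where $1<p<N$, $A(x,t,\xi)$ grows at least like $(1+|t|^{ps})|\xi|^p$, and $G$ is superlinear and grows more slowly than $|t|^{p^*(s+1)}$. With no condition of Ambrosetti--Rabinowitz type, and with a mild lower bound on $\partial_tA$ in place of the usual sign condition, we obtain infinitely many critical levels for almost every $\lambda>0$. Under an Ambrosetti--Rabinowitz or a monotonicity condition, we obtain them for every $\lambda>0$.

In general ``almost every'' cannot be replaced by ``every'', even for the Laplacian. On any smooth bounded domain of $\R^N$, $N\ge3$, we construct an odd, superlinear and subcritical $g$ such that the Dirichlet problem for $-\Delta u=g(x,u)$ has only the trivial solution.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain and let $1<p<N$. This paper concerns the functionals
\[
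\J_\lambda(u)=\int_\Omega A(x,u,\nabla u)\,dx-\lambda\int_\Omega G(x,u)\,dx,\qquad u\in X=W^{1,p}_0(\Omega)\cap L^\infty(\Omega),
\]
with $\lambda>0$. Writing $a=\nabla_\xi A$, $A_t=\partial_tA$ and $G(x,t)=\int_0^tg(x,\tau)d\tau$, their critical points are the bounded weak solutions of
\begin{equation}\label{euler}
-{\rm div}\,a(x,u,\nabla u)+A_t(x,u,\nabla u)=\lambda g(x,u)\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega.
\end{equation}

When $A$ depends on $u$, the functional is in general not differentiable on $W^{1,p}_0(\Omega)$, and the theory of \cite{AR} has to be adapted (see \cite{AB,Ca,CP}). Candela, Palmieri and Salvatore \cite{CPS} showed that this dependence also helps. If $a\cdot\xi\ge\alpha(1+|t|^{ps})|\xi|^p$, then $G$ may grow like $|t|^q$ for any $q<p^*(s+1)$, where $p^*=Np/(N-p)$, and an even functional still has infinitely many critical levels. Their theorem uses two further structural assumptions. One is the Ambrosetti--Rabinowitz condition $0<\mu G\le gt$ for large $|t|$, with a matching inequality for $A$. The other is the sign condition
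\begin{equation}\label{sign}
A_t\,t\ge-\vartheta\,a\cdot\xi\quad\hbox{for large $|(t,\xi)|$, with }\vartheta<1.
\end{equation}

Later papers treat systems \cite{CS,Ma} and a borderline exponent \cite{CPeS}. In the subcritical case, Candela, Fragnelli and Mugnai \cite{CFM} find one solution without the Ambrosetti--Rabinowitz condition, assuming \eqref{sign} and monotonicity conditions on $A$ and $g$; see also \cite{PS}. Pellacci \cite{Pe} finds one solution of a subcritical problem with $p=2$, with an integrability condition on $A_t$ instead of a sign condition. For the Laplacian, superlinearity and subcriticality are known to suffice for almost every $\lambda$ (see \cite{SZ,MS}, and \cite{Zo} for even functionals). The results for every $\lambda$ known to us all need some further condition on $g$ (see \cite{MS,KT} and their references).

One would like the theorem of \cite{CPS} to hold for any odd $g$ which is superlinear and below the critical growth. We prove that this is true for almost every $\lambda$, and that it can fail at a given $\lambda$. We also replace \eqref{sign} by a much weaker condition, which allows any constant $\vartheta$, and we allow $g=o(|t|^{p^*(s+1)-1})$. The general statements are Theorems \ref{ae} and \ref{every}; the second contains the multiplicity theorem of \cite{CPS}. Here we describe the outcome for the model problem
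\begin{equation}\label{model}
\left\{\begin{array}{ll}
-{\rm div}\big((A_1+A_2|u|^{ps})|\nabla u|^{p-2}\nabla u\big)+sA_2|u|^{ps-2}u|\nabla u|^p=\lambda g(x,u)&\hbox{in }\Omega,\\
u=0&\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}

\begin{theorem}\label{mod}
Let $A_1,A_2\in L^\infty(\Omega)$ satisfy $A_1,A_2\ge\alpha_0>0$.
\begin{itemize}
\item[$(i)$] Let $s=0$ or $ps>1$. Let $g$ be a Carath\'eodory function, odd in $t$ and bounded for bounded $t$, such that
\[
\frac{G(x,t)}{|t|^{p(s+1)}}\to+\infty,\qquad\frac{g(x,t)}{|t|^{p^*(s+1)-1}}\to0\qquad\hbox{as $|t|\to\infty$, uniformly in $x$.}
\]
Then \eqref{model} has infinitely many bounded weak solutions for a.e.\ $\lambda>0$.
\item[$(ii)$] Let $s\ge0$ be arbitrary and $g=|t|^{\mu-2}t$, with $p(s+1)<\mu<p^*(s+1)$. Then \eqref{model} has infinitely many bounded weak solutions for every $\lambda>0$.
\end{itemize}
\end{theorem}

Part $(ii)$ is \cite[Theorem 1.1]{CPS} when $ps>1$. For $0<ps\le1$ the lower order term is discontinuous or singular at $u=0$. It is then taken to be zero on $\{u=0\}$, and it is required to be integrable. Positive solutions of singular problems of this type were studied in \cite{ABO}.

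The next theorem shows that exceptional values of $\lambda$ do occur in $(i)$. We know of no earlier example of this kind, even without symmetry.

\begin{theorem}\label{counter}
Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain, let $\frac{2(N-1)}{N-2}<q<\frac{2N}{N-2}$, and put $\delta=\frac1{8N}$. There is a locally Lipschitz function $g:\overline\Omega\times\R\to\R$, odd in $t$ and vanishing for $|t|\le1$, such that
\[
0\le g(x,t)\le Ct^{q-1}\quad\hbox{for }t\ge0,\qquad g(x,t)\ge t^{1+\delta}\quad\hbox{for large $t$, uniformly in $x$,}
\]
and $u=0$ is the only weak solution of $-\Delta u=g(x,u)$ in $H^1_0(\Omega)$.
\end{theorem}

For the existence results we work on the convex sets $\{|u|\le M\}$, where compactness needs no sign condition. Struwe's monotonicity trick gives an energy bound along a sequence $M\to\infty$, and an a priori estimate then shows that the constraint is inactive. Two questions are left open. We do not know whether our weak substitute $(A_4)$ for \eqref{sign} can be dropped altogether. Also, our counterexample has $p=2$ and depends on $x$, so it says nothing about autonomous problems.

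Section \ref{abs} contains a minimax theorem on convex sets. In Section \ref{var} we list the hypotheses and prove compactness and the a priori estimate. The multiplicity theorems are stated and proved in Section \ref{main}, and Theorem \ref{counter} is proved in Section \ref{non}.

\section{Abstract setting}\label{abs}

In this section we suppose that:
\begin{itemize}
\item $X$ is a Banach space and $K\subset X$ is closed, convex and symmetric;
\item $\A,\G\in C^1(X,\R)$ are even, $\G\ge0$, and $J_\lambda=\A-\lambda\G$;
\item $D\subset K$ is a closed ball, centred at $0$, of a finite dimensional subspace, and $\partial D$ is its relative boundary.
\end{itemize}
Let $\Gamma$ be the set of odd continuous maps $\gamma:D\to K$ equal to the identity on $\partial D$. The function
\begin{equation}\label{level}
c(\lambda)=\inf_{\gamma\in\Gamma}\max_D J_\lambda\circ\gamma
\end{equation}
is finite and nonincreasing.

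\begin{definition}
A point $u\in K$ is \emph{$\eps$--critical for $J_\lambda$ on $K$} if
\[
\langle dJ_\lambda(u),v-u\rangle\ge-\eps\|v-u\|_X\quad\hbox{for all }v\in K.
\]
If $\eps=0$, we say that $u$ is \emph{critical on $K$}.
\end{definition}

The following result is a form of the monotonicity trick of Struwe \cite{Str} and Jeanjean \cite{Je}. Even and nonsmooth versions are in \cite{Zo,BIMM}. We prove the form that we need.

\begin{theorem}\label{trick}
Assume that $c$ is differentiable at $\lambda$ and that $c(\lambda)>\max_{\partial D}J_\lambda$. Then there are $u_n,w_n\in K$ and $\eps_n\to0$ such that $u_n$ is $\eps_n$--critical for $J_\lambda$ on $K$ and
\[
J_\lambda(u_n)\to c(\lambda),\qquad\|u_n-w_n\|_X\to0,\qquad\G(w_n)\le|c'(\lambda)|+2.
\]
\end{theorem}

\begin{proof}
Write $J=J_\lambda$, $c=c(\lambda)$ and $\ell=|c'(\lambda)|+2$. For small $h>0$ there is $\gamma_0\in\Gamma$ with
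\begin{equation}\label{g0}
J\circ\gamma_0+h\,\G\circ\gamma_0=J_{\lambda-h}\circ\gamma_0\le c+\ell h\quad\hbox{on }D.
\end{equation}
The set $\Gamma_0=\{\gamma\in\Gamma:J\circ\gamma\le J\circ\gamma_0\}$ is complete for the uniform distance $d$. On it, $F(\gamma)=\max_DJ\circ\gamma$ is continuous and takes values in $[c,c+\ell h]$. Ekeland's principle \cite{Ek} gives $\gamma\in\Gamma_0$ with
\begin{equation}\label{ek}
d(\gamma,\gamma_0)\le\ell\sqrt h,\qquad F(\gamma')\ge F(\gamma)-\sqrt h\,d(\gamma,\gamma')\quad\hbox{for all }\gamma'\in\Gamma_0.
\end{equation}
The set $S$ of maximum points of $J\circ\gamma$ is compact, symmetric and disjoint from $\partial D$. We claim that $\gamma(y)$ is $2\sqrt h$--critical for some $y\in S$.

Otherwise, $S$ is covered by finitely many open sets $O_i\subset D\setminus\partial D$ with points $v_i\in K$ such that
\[
\langle dJ(\gamma),v_i-\gamma\rangle<-2\sqrt h\,\|v_i-\gamma\|_X\quad\hbox{on }O_i.
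\]
Take $\psi_i\in C_c(O_i)$, $\psi_i\ge0$, such that $\psi=\sum\psi_i$ is at most $1$ and equals $1$ near $S$. Put $\zeta=\sum\psi_i(v_i-\gamma)/\|v_i-\gamma\|_X$. Then
\[
\|\zeta\|_X\le\psi,\qquad\langle dJ(\gamma),\zeta\rangle\le-2\sqrt h\,\psi,\qquad(\gamma+\tau\zeta)(D)\subset K\ \hbox{ for small }\tau>0.
\]
These properties persist if $\zeta$ is replaced by its odd part and $\psi$ by its even part. Since $\gamma(D)$ is compact, for small $\tau>0$ we get $J\circ(\gamma+\tau\zeta)\le J\circ\gamma-\frac32\tau\sqrt h\,\psi$ on $D$. For small $\tau$, therefore, $\gamma+\tau\zeta\in\Gamma_0$ and $F(\gamma+\tau\zeta)\le F(\gamma)-\frac32\tau\sqrt h$. This contradicts \eqref{ek}.

With $y$ as in the claim, put $u=\gamma(y)$ and $w=\gamma_0(y)$. Then $c\le J(u)\le J(w)\le c+\ell h$, so \eqref{g0} gives $\G(w)\le\ell$. It remains to let $h\to0$.
\end{proof}

\begin{lemma}\label{fatou}
Let $c_j$ be a uniformly bounded sequence of nonincreasing functions on a compact interval $I$. For a.e.\ $\lambda\in I$, all the $c_j$ are differentiable at $\lambda$ and $\liminf_j|c_j'(\lambda)|<\infty$.
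\end{lemma}

\begin{proof}
The integrals $\int_I|c_j'|$ are bounded, so Fatou's lemma applies.
\end{proof}

\section{Variational setting and first properties}\label{var}

We write $|\cdot|_r$ for the norm of $L^r(\Omega)$, $\|u\|_W=|\nabla u|_p$ and $\|u\|_X=\|u\|_W+|u|_\infty$. Fix $s\ge0$ and put
\[
p_s=p^*(s+1),\qquad \E(u)=\int_\Omega(1+|u|^{ps})|\nabla u|^pdx,\qquad K_M=\{u\in X:|u|_\infty\le M\}.
\]
Sobolev's inequality for $|u|^su$ gives
\begin{equation}\label{sob}
|u|_{p_s}^{p(s+1)}\le C\,\E(u)\quad\hbox{for }u\in X.
\end{equation}

Throughout Sections \ref{var} and \ref{main} we assume the following, for a.e.\ $x\in\Omega$.
\begin{itemize}
\item[$(A_0)$] $A$ is measurable in $x$, it is $C^1$ and even in $(t,\xi)$, and $A(x,t,0)=0$.
\item[$(A_1)$] For each $M$ there is $C_M$ such that $|A_t|\le C_M(1+|\xi|^p)$ and $|a|\le C_M(1+|\xi|^{p-1})$ if $|t|\le M$.
\item[$(A_2)$] $a(x,t,\xi)\cdot\xi\ge\alpha(1+|t|^{ps})|\xi|^p$, with $\alpha>0$.
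\item[$(A_3)$] $[a(x,t,\xi)-a(x,t,\xi')]\cdot(\xi-\xi')>0$ if $\xi\ne\xi'$.
\item[$(A_4)$] There are $\sigma\ge0$, $R_0\ge1$ and a continuous function $\kappa\ge0$ such that
\[
A_t\sgn t\ge-\kappa(|t|)\,a\cdot\xi\ \hbox{ if }|t|\ge R_0,\qquad\sup_{M\ge2R_0}\int_{M-\frac12M^{1-\sigma}}^M\kappa(t)\,dt<\infty.
\]
\item[$(g_0)$] $g$ is a Carath\'eodory function, odd in $t$. The quantity $g^*(M)=\esssup_x\max_{|t|\le M}|g(x,t)|$ is finite, and $g^*(M)=o(M^{p_s-1-\sigma(p-1)})$ as $M\to\infty$.
\item[$(g_1)$] $G$ is bounded from below. For some $\nu>0$ we have $A\le C(1+|t|+|\xi|)^\nu$, while $G(x,t)/|t|^\nu\to+\infty$ as $|t|\to\infty$ for all $x$ in a set $\Omega_0$ of positive measure.
\end{itemize}
With $\sigma=0$, condition $(A_4)$ allows any integrable $\kappa$, as well as $\kappa(t)=\vartheta/t$ with any $\vartheta$. With $\sigma>0$ it allows $A_tt\ge-C|t|^\sigma a\cdot\xi$.

The next two conditions are \emph{not} standing assumptions. They are used only to reach every $\lambda$.
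\begin{itemize}
\item[$(AR)$] There are $0<\mu_0<\mu$ such that $a\cdot\xi+A_tt\le\mu_0A+C$ and $\mu G\le gt+C$.
\item[$(M)$] With $\nu_s=p(s+1)$, we have $A\le C(1+|t|^{ps})(1+|\xi|^p)$ and $G(x,t)/|t|^{\nu_s}\to+\infty$ as $|t|\to\infty$ for a.e.\ $x$. Moreover, for some $\theta\ge1$ the functions $H_1=\nu_sA-a\cdot\xi-A_tt$ and $H_2=gt-\nu_sG$ satisfy
\[
H_i(x,\tau t,\tau\xi)\le\theta H_i(x,t,\xi)+C\quad\hbox{for }0\le\tau\le1.
\]
\end{itemize}
Condition $(M)$ is modelled on the one introduced by Jeanjean \cite{Je}.

\begin{remark}\label{compare}
Assume the hypotheses of \cite[Theorem 4.3]{CPS}, whose labels we use here. By $(H_2)$, $(H_5)$ and $(H_6)$, we have $A(x,t,0)=0$ for large $|t|$. Replace $A$ by $A-A(x,t,0)$ and $g$ by $g-A_t(x,t,0)$. For $\lambda=1$ the equation is unchanged, while $A$, $A_tt$, $G$ and $gt$ change by bounded functions.

Now $(A_0)$--$(A_3)$ hold, $(H_5)$ gives $(A_4)$ with $\sigma=0$ and $\kappa(t)=1/t$, and $q<p_s$ gives $(g_0)$. Convexity gives $0\le A\le a\cdot\xi$. Hence $(H_6)$ and $(G_2)$ imply $(AR)$ for any positive $\mu_0\in[\mu-\alpha_3,\mu)$. Integration along rays then gives $(g_1)$ with $\nu=\mu_0$. So that theorem is a special case of Theorem \ref{every} below.
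\end{remark}

\begin{remark}
For measurable $\omega$ and large $k$, the integrand
\[
A=\tfrac1p\big(2+\cos(\omega(x)+k\log(1+t^2))\big)(1+t^2)^{ps/2}|\xi|^p
\]
satisfies $(A_0)$--$(A_4)$ with $\sigma=0$. It violates \eqref{sign}, and it violates $(H_6)$ of \cite{CPS} for every $\mu<p_s$. For the model integrand with $ps>1$, the function $g=|t|^{p_s-2}t/\log(e+|t|)$ satisfies $(AR)$, and $g=|t|^{\nu_s-2}t\log(1+|t|)$ satisfies $(M)$. Neither is covered by \cite{CPS}.
\end{remark}

Adding a constant to $G$, we suppose from now on that $G\ge0$. This changes $\J_\lambda$ by a constant and does not affect the other hypotheses. Write $\J_\lambda=\A-\lambda\G$, with $\A(u)=\int_\Omega A(x,u,\nabla u)dx$ and $\G(u)=\int_\Omega G(x,u)dx$. By $(A_0)$ and $(A_2)$,
\begin{equation}\label{coer}
\A(u)\ge\frac\alpha p\,\E(u).
\end{equation}
By \cite[Proposition 3.2]{CPS} and its proof, $\A$ and $\G$ are $C^1$ on $X$. Moreover, if $u_n\in K_M$ and $u_n\to u$ in $W^{1,p}_0(\Omega)$ and a.e., then their values at $u_n$ converge to those at $u$, and so do their differentials in $X'$.

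\begin{lemma}\label{rellich}
If $\E(u_n)$ is bounded, a subsequence of $(u_n)$ converges in $L^1(\Omega)$ and a.e.\ to some $u$, and $\G(u_n)\to\int_\Omega G(x,u)dx$ along it.
\end{lemma}

\begin{proof}
Use Rellich's theorem. By $(g_0)$ we have $G\le\eps|t|^{p_s}+C_\eps$ for every $\eps>0$, so \eqref{sob} shows that the functions $G(x,u_n)$ are equi-integrable.
\end{proof}

Compactness in $K_M$ is proved with exponential test functions, in the spirit of \cite{BMP}.

\begin{proposition}\label{compact}
Let $\lambda_n\to\lambda$ and $\eps_n\to0$. Let $u_n$ be $\eps_n$--critical for $\J_{\lambda_n}$ on $K_M$, with $\|u_n\|_W$ bounded. Then a subsequence converges in $W^{1,p}_0(\Omega)$ and a.e.\ to a point $u$ which is critical for $\J_\lambda$ on $K_M$, and $\J_{\lambda_n}(u_n)\to\J_\lambda(u)$ along it.
\end{proposition}

\begin{proof}
We may assume that $u_n\to u\in K_M$ weakly and a.e. Put $z_n=u_n-u$. Choose $\Lambda$ such that $|A_t|\le\Lambda(1+a\cdot\xi)$ for $|t|\le M$, and set
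\[
\Psi(t)=\Lambda t,\qquad\varphi_n=e^{\Psi(u_n)}z_n^+-e^{-\Psi(u_n)}z_n^-=\omega_nz_n,\qquad\omega_n=e^{\Psi(u_n)\sgn z_n}.
\]
The sequence $\varphi_n$ is bounded in $X$. The function $u_n-e^{-\Lambda M}\varphi_n$ lies between $u_n$ and $u$, so it belongs to $K_M$. Hence $\limsup\langle d\J_{\lambda_n}(u_n),\varphi_n\rangle\le0$. Since $\nabla\varphi_n=\omega_n(\nabla z_n+\Psi'(u_n)|z_n|\nabla u_n)$, the choice of $\Lambda$ gives
\[
\int_\Omega\omega_n\,a(x,u_n,\nabla u_n)\cdot\nabla z_n\,dx\le\langle d\J_{\lambda_n}(u_n),\varphi_n\rangle+C|z_n|_1.
\]
Also, $z_n^\pm\rightharpoonup0$ in $W^{1,p}_0(\Omega)$, while $e^{\pm\Psi(u_n)}a(x,u_n,\nabla u)$ converges in $L^{p'}$. Thus $\int_\Omega\omega_na(x,u_n,\nabla u)\cdot\nabla z_n\,dx\to0$. It follows that
\[
0\le Q_n:=[a(x,u_n,\nabla u_n)-a(x,u_n,\nabla u)]\cdot\nabla z_n\to0
\]
in $L^1(\Omega)$, and a.e.\ along a subsequence. By $(A_1)$, $(A_2)$ and Young's inequality,
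\[
|\nabla u_n|^p\le C(1+Q_n+|\nabla u|^p).
\]
So $\nabla u_n(x)$ is bounded for a.e.\ $x$, and by $(A_3)$ its only limit point is $\nabla u(x)$. The same inequality and Vitali's theorem give $\|z_n\|_W\to0$.

Finally, $d\J_{\lambda_n}(u_n)\to d\J_\lambda(u)$ in $X'$, and $\langle d\J_\lambda(u),z_n\rangle\to0$ by dominated convergence. Hence the variational inequality passes to the limit.
\end{proof}

To remove the constraint, we apply Stampacchia's level set method \cite{St} only to levels close to the maximum of $|u|$. This is why so little is required of $A_t$.

\begin{proposition}\label{apriori}
For all $R,\overline\lambda>0$ there is $M_0$ with the following property. If $0<\lambda\le\overline\lambda$, if $u$ is critical for $\J_\lambda$ on some $K_{M'}$, and if $\E(u)\le R$, then $|u|_\infty\le M_0$. The number $M_0$ depends on $A$ only through the data in $(A_2)$ and $(A_4)$.
\end{proposition}

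\begin{proof}
Suppose that $M=|u|_\infty\ge2R_0$, and put $d=\frac12M^{1-\sigma}\le M/2$. For $M-d\le k<M$ define
\[
\phi(t)=(|t|-k)^+\exp\Big(\int_{M-d}^{|t|}\kappa\Big)\sgn t,\quad y(k)=\int_\Omega(|u|-k)^+dx,\quad V(k)=|\{|u|>k\}|.
\]
For small $\tau>0$ we have $u-\tau\phi(u)\in K_M$, so $\langle d\J_\lambda(u),\phi(u)\rangle\le0$. By $(A_4)$, the exponential factor lies between $1$ and a constant on $\{|u|>k\}$, and there
\[
a\cdot\nabla\phi(u)+A_t\phi(u)\ge a\cdot\nabla u\ge\alpha(M/2)^{ps}|\nabla u|^p.
\]
Therefore
\[
\int_\Omega|\nabla(|u|-k)^+|^pdx\le Cg^*(M)M^{-ps}y(k).
\]
The H\"older and Sobolev inequalities now yield
\[
y\le BV^{1+b},\qquad\hbox{where}\quad b=\frac p{N(p-1)},\quad B^{p-1}=Cg^*(M)M^{-ps}.
\]
On $[M-d,M)$ the function $y$ is positive and Lipschitz, with $y'=-V$ a.e. Hence $-(y^{b/(1+b)})'\ge\frac b{1+b}B^{-1/(1+b)}$. Integrating, and using $y\le BV^{1+b}$ at $k=M-d$, we find
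\[
d\le CBV(M-d)^b.
\]
By \eqref{sob}, $V(M-d)\le CM^{-p_s}$. Since $ps+p_sp/N=p_s-p$, it follows that
\[
M^{(1-\sigma)(p-1)}\le Cg^*(M)M^{p-p_s},
\]
with $C$ independent of $M$. By $(g_0)$, this is impossible for large $M$.
\end{proof}

\section{Existence and multiplicity results}\label{main}

We can now state the general theorems.

\begin{theorem}\label{ae}
Assume $(A_0)$--$(A_4)$, $(g_0)$ and $(g_1)$. For a.e.\ $\lambda>0$, problem \eqref{euler} has a sequence of bounded weak solutions $u_n$ with $\J_\lambda(u_n)\to+\infty$.
\end{theorem}

\begin{theorem}\label{every}
If, in addition, $(AR)$ or $(M)$ holds, then the same conclusion holds for every $\lambda>0$.
\end{theorem}

Fix $I=[\underline\lambda,\overline\lambda]\subset(0,\infty)$ and $\varrho>0$. We begin with the geometry of $\J_\lambda$.

\begin{proposition}\label{geo}
There is a closed ball $D$, centred at $0$, of a finite dimensional subspace of $X$ such that, for all $\lambda\in I$:
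\begin{itemize}
\item[$(i)$] $\J_\lambda\le0$ on $\partial D$;
\item[$(ii)$] $\max_D\J_\lambda\circ\gamma\ge\varrho$ for every odd continuous $\gamma:D\to X$ equal to the identity on $\partial D$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $r$ with $\alpha r/p-\overline\lambda(\G(0)+1)\ge\varrho$, and let $(e_i)$ be dense in $C(\overline\Omega)$. There is $n$ such that
\begin{equation}\label{codim}
\E(u)\le r,\quad\int_\Omega ue_i\,dx=0\ \hbox{ for }i\le n\qquad\Longrightarrow\qquad\G(u)\le\G(0)+1.
\end{equation}
Indeed, a sequence of counterexamples could only have the limit $0$ in Lemma \ref{rellich}, and that lemma would give a contradiction.

Take $\zeta\in C_c^\infty(\Omega)$ which is nonzero on a subset of $\Omega_0$ of positive measure. Let $Y$ be the span of $\zeta,\zeta x_1,\dots,\zeta x_1^n$. It has dimension $n+1$, and no nonzero element of $Y$ vanishes a.e.\ in $\Omega_0$. By $(g_1)$, we have $\A(v)\le C(1+\|v\|_W)^\nu$ on $Y$. By Fatou's lemma and compactness of the unit sphere, $\G(v)/\|v\|_W^\nu\to\infty$ as $\|v\|_W\to\infty$ in $Y$. So a large ball $D\subset Y$ satisfies $(i)$, and $\E>r$ on $\partial D$.

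For $\gamma$ as in $(ii)$, the set $O=\{y\in D:\E(\gamma(y))<r\}$ is a bounded, open, symmetric neighbourhood of $0$ in $Y$. By the Borsuk--Ulam theorem, the odd map $y\mapsto(\int_\Omega\gamma(y)e_i\,dx)_{i\le n}$ vanishes at some $y\in\partial O$. There $\E(\gamma(y))=r$, so \eqref{coer} and \eqref{codim} give $\J_\lambda(\gamma(y))\ge\varrho$.
\end{proof}

Put $\varrho_1=\max_D\J_{\underline\lambda}$.

\begin{proposition}\label{window}
For a.e.\ $\lambda\in I$, the functional $\J_\lambda$ has a critical point in $X$ with level in $[\varrho,\varrho_1]$.
\end{proposition}

\begin{proof}
For each integer $M$ with $D\subset K_M$, let $c_M$ be the function \eqref{level} with $K=K_M$. By Proposition \ref{geo}, it maps $I$ into $[\varrho,\varrho_1]$. By Lemma \ref{fatou}, for a.e.\ $\lambda$ in the interior of $I$ there is $L$ such that $|c_M'(\lambda)|\le L$ for infinitely many $M$.

For such an $M$, take $u_n$ and $w_n$ from Theorem \ref{trick}. We have
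\[
|\G(u_n)-\G(w_n)|\le g^*(M)|\Omega|\,|u_n-w_n|_\infty\to0,
\]
so \eqref{coer} gives
\[
\limsup\E(u_n)\le R:=\frac p\alpha\big(\varrho_1+\overline\lambda(L+2)\big).
\]
Proposition \ref{compact} provides a point $u$ which is critical on $K_M$, with $\J_\lambda(u)=c_M(\lambda)$ and $\E(u)\le R$. Since $R$ does not depend on $M$, we may take $M$ larger than the number $M_0$ of Proposition \ref{apriori}. Then $u$ is an interior point of $K_M$, and so $d\J_\lambda(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ae}]
Apply Proposition \ref{window} with $I=[1/j,j]$ and $\varrho=j$, for $j=2,3,\dots$, and discard a countable union of null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Let $\lambda$ be interior to $I$. By Proposition \ref{window}, there are $\lambda_n\to\lambda$ and critical points $u_n$ of $\J_n=\J_{\lambda_n}$ with levels in $[\varrho,\varrho_1]$. It suffices to bound $\E(u_n)$. Indeed, Proposition \ref{apriori} then bounds $|u_n|_\infty$. Proposition \ref{compact}, with $M>\sup_n|u_n|_\infty$, gives a critical point of $\J_\lambda$ with level in $[\varrho,\varrho_1]$, and $\varrho$ is arbitrary.

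Under $(AR)$, the bound follows from \eqref{coer} and
\begin{equation}\label{arb}
0=\langle d\J_n(u_n),u_n\rangle\le\mu\J_n(u_n)-(\mu-\mu_0)\A(u_n)+C.
\end{equation}

Under $(M)$ we follow an idea of \cite{Je}. Let $\tau_n$ maximize $\J_n(\tau u_n)$ for $\tau\in[0,1]$. Then $\langle d\J_n(\tau_nu_n),\tau_nu_n\rangle=0$, also when $\tau_n\in\{0,1\}$. Since
\[
\nu_s\J_n(v)-\langle d\J_n(v),v\rangle=\int_\Omega\big(H_1(x,v,\nabla v)+\lambda_nH_2(x,v)\big)dx,
\]
we obtain $\J_n(\tau_nu_n)\le\theta\J_n(u_n)+C\le C'$.

Suppose that $\E(u_n)\to\infty$ along a subsequence. Fix $r$ with $\alpha r/p-\overline\lambda\G(0)>C'$, and choose $t_n\in(0,1)$ with $\E(t_nu_n)=r$. Then $t_n^{\nu_s}\E(u_n)\le r$, so $t_n\to0$ and $t_n^{\nu_s}\A(u_n)$ is bounded. By Lemma \ref{rellich}, we may assume that $t_nu_n\to w$ a.e. If $w=0$, that lemma gives $\J_n(t_nu_n)>C'$ for large $n$, which is false. If $w\ne0$, Fatou's lemma gives $t_n^{\nu_s}\G(u_n)\to\infty$. Then $\J_n(u_n)\to-\infty$, which is also false.
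\end{proof}

\begin{proof}[Proof of Theorem \ref{mod}]
If $s=0$ or $ps>1$, apply Theorems \ref{ae} and \ref{every} to $A=\frac1p(A_1+A_2|t|^{ps})|\xi|^p$, with $\kappa=0$, $\sigma=0$ and $\nu=\mu_0=p(s+1)$.

It remains to prove $(ii)$ for $0<ps\le1$. For $0<\eps\le1$ put
\[
k_\eps(t)=(\eps+t^2)^{ps/2},\qquad A^\eps=\tfrac1p(A_1+A_2k_\eps(t))|\xi|^p,\qquad a^\eps=\nabla_\xi A^\eps.
\]
These integrands satisfy the hypotheses of Theorem \ref{every}, with the data in $(A_2)$, $(A_4)$ and $(AR)$ independent of $\eps$. Since $A^\eps\le A^1$, the ball $D$ chosen for $A^1$ serves for all $\eps$, and $\varrho_1$ is bounded uniformly in $\eps$. We thus obtain solutions $u_\eps$ of the approximating problems, with bounded levels at least $\varrho$. By \eqref{arb} and Proposition \ref{apriori}, they are bounded in $X$.

With $\Lambda=|A_2|_\infty/(p\alpha_0)$, put $\Psi_\eps(t)=\Lambda\int_0^t|k_\eps'|$. Then
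\[
|A_t^\eps|\le\Psi_\eps'(t)\,a^\eps\cdot\xi,\qquad|\Psi_\eps(t)|\le\Lambda|t|^{ps},
\]
and $\Psi_\eps$ converges uniformly as $\eps\to0$. Repeat the proof of Proposition \ref{compact} with $\Psi_\eps$ in place of $\Psi$. No bound on $\|\varphi_n\|_X$ is needed now, because the $u_\eps$ are exact solutions. Along a sequence $\eps\to0$ we get $u_\eps\to u\in X$ in $W^{1,p}_0(\Omega)$, with a.e.\ convergence of the functions and of their gradients.

Let $T_\eta$ be the truncation at $\pm\eta$, and test the equation of $u_\eps$ with $\Psi_\eps(T_\eta u_\eps)$. Since $A_t^\eps t\ge0$, we obtain
\[
\int_{\{|u_\eps|<\eta\}}|A_t^\eps|\,dx\le\int_{\{|u_\eps|<\eta\}}\Psi_\eps'(u_\eps)\,a^\eps\cdot\nabla u_\eps\,dx\le C\eta^{ps}.
\]
On $\{|u_\eps|\ge\eta\}$ we have $|A_t^\eps|\le C_\eta|\nabla u_\eps|^p$. Hence the functions $A_t^\eps(x,u_\eps,\nabla u_\eps)$ are equi-integrable. They tend to $0$ in $L^1(\{u=0\})$, since $\nabla u=0$ a.e.\ there, and they converge a.e.\ on $\{u\ne0\}$. So they converge in $L^1(\Omega)$ to the lower order term of \eqref{model}. Thus $u$ solves \eqref{model}, with test functions in $X$, and its energy is at least $\varrho$. As $\varrho$ is arbitrary, the proof is complete.
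\end{proof}

\section{A nonexistence result}\label{non}

We now prove Theorem \ref{counter}. We first find a nonlinearity which prevents a bounded solution from being large on the whole of a small sphere. We then place copies of it at the points of finer and finer grids, and switch them on at higher and higher levels.

Put $\beta=2/(q-2)$, so that $\frac{N-2}2<\beta<N-2$ and $\beta(q-1)=\beta+2$. For $\rho,t\ge0$ define
\[
h(\rho,t)=\beta\,\theta^{q-1}\big(N-(\beta+2)\rho^2\theta^{q-2}\big),\qquad\theta=\min\{t,\rho^{-\beta}\}.
\]
This function is locally Lipschitz, and it is independent of $t$ for $t\ge\rho^{-\beta}$. With $c_0=\beta(N-2-\beta)>0$, it satisfies
\begin{equation}\label{hb}
c_0\theta^{q-1}\le h(\rho,t)\le\beta N\theta^{q-1}.
\end{equation}
For $z\in\R^N$ and $\eps\ge0$, direct differentiation shows that
\begin{equation}\label{leaves}
U_\eps(x)=(\eps^2+|x-z|^2)^{-\beta/2}\quad\hbox{solves}\quad-\Delta U_\eps=h(|x-z|,U_\eps),
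\end{equation}
away from $z$ if $\eps=0$. We use this family in Serrin's classical sweeping argument. The maximum principles and linear estimates used below are in \cite{GT}.

\begin{lemma}\label{sweep}
Let $B=B_r(z)$, $m=r^{-\beta}$, $m_*=2^{-\beta/2}m$ and $u\in C^2(\overline B)$.
\begin{itemize}
\item[$(i)$] If $-\Delta u\le h(|x-z|,u)$ where $u>m_*$, and $u<m_*$ on $\partial B$, then $u\le m$ in $B$.
\item[$(ii)$] If $-\Delta u=h(|x-z|,|u|)\sgn u$ where $|u|>m_*$, and $|\Delta u|\le\beta Nm^{q-1}$ where $|u|\le m$, then $|u|\le(1+\beta)m$ at some point of $\partial B$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le\eps\le r$ we have $U_\eps\ge U_r>m_*$ in $B$, and $m_*\le U_\eps\le m$ on $\partial B$. Also $U_r\le m$ in $B$.

$(i)$ The open set $\{u>U_0\}$ has its closure in $B\setminus\{z\}$. On it, $-\Delta u\le h(|x-z|,u)=-\Delta U_0$. By the maximum principle it is empty, so $u\le U_0$.

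Suppose that $u\le U_\eps$ for some $\eps\in[0,r]$. The contact set is a compact subset of $B$, and it does not contain $z$ if $\eps=0$. Near it, $-\Delta(U_\eps-u)\ge-C(U_\eps-u)$. By the strong maximum principle the contact set is open, hence empty. Since $u/U_\eps$ is continuous on $\overline B\times[0,r]$, the set of $\eps\in[0,r]$ with $u\le U_\eps$ is both open and closed. It contains $0$, and so $u\le U_r\le m$.

$(ii)$ Otherwise, after a change of sign, $u>(1+\beta)m$ on $\partial B$. Part $(i)$ applied to $-u$ gives $u\ge-m$. Therefore $-\Delta u\ge-\beta Nm^{q-1}$ in $B$. As $m^{q-2}r^2=1$, comparison with a paraboloid gives
\[
u\ge(1+\beta)m-\tfrac\beta2m>m\quad\hbox{in }\overline B.
\]
Thus $u$ solves the equation in \eqref{leaves}, and $u>U_r$. As before, the strong maximum principle shows that the set of $\eps\in(0,r]$ with $u\ge U_\eps$ is open and closed. Hence $u(z)\ge\eps^{-\beta}$ for all $\eps\in(0,r]$, which is absurd.
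\end{proof}

We now define $g$. Set
\[
m_n=2^{n^2},\qquad r_n=m_n^{-1/\beta},\qquad d_n=2^{-\lfloor2\delta n^2\rfloor}.
\]
Since $2\delta(N+\beta)<\frac12$, as $n\to\infty$ we have
\begin{equation}\label{scales}
\frac{m_{n-1}}{m_n}\to0,\qquad\frac{r_{n-2}}{d_n}\to0,\qquad\frac{d_n^{-N-\beta}}{m_{n-3}}\to0,\qquad\frac{d_{n-2}\,m_{n+1}^{1+\delta}}{m_{n-2}}\to0.
\end{equation}
For the last limit, note that the quotient is $2^{-\delta n^2+O(n)}$. Fix a large integer $n_0$. The constants below, and the size required of $n_0$, depend only on $N$, $q$ and $\Omega$. Put $L_{n_0-1}=\emptyset$ and
\[
L_n=\{z\in d_n\mathbb Z^N:\dist(z,\R^N\setminus\Omega)\ge d_n\}\quad\hbox{for }n\ge n_0.
\]
These sets increase with $n$, and $L_n$ has at most $Cd_n^{-N}$ points. For $z\in\bigcup L_n$, let $n(z)$ be the first $n$ with $z\in L_n$. With $\chi(\tau)=\min\{1,(2-\tau)^+\}$, define for $t\ge0$
\begin{align*}
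h_z(x,t)&=\chi\Big(\frac{|x-z|}{r_{n(z)}}\Big)\Big(1-\chi\Big(\frac t{m_{n(z)-1}}\Big)\Big)h(|x-z|,t),\\
f(t)&=\Big(1-\chi\Big(\frac t{m_{n_0+3}}\Big)\Big)t^{1+\delta},\\
g(x,t)&=\max\Big\{f(t),\ \max_zh_z(x,t)\Big\},
\end{align*}
and extend $g$ as an odd function of $t$. For bounded $t$, only finitely many $h_z$ are nonzero, so $g$ is locally Lipschitz. It vanishes for $|t|\le1$, it satisfies $|g|\le\beta N|t|^{q-1}$, and $g\ge t^{1+\delta}$ for large $t$.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $u\in H_0^1(\Omega)$ be a weak solution. As $q$ is subcritical, elliptic regularity gives $u\in C^1(\overline\Omega)\cap C^2(\Omega)$. Put $C_1=\beta N/c_0>1$ and $\rho_n(x)=\dist(x,L_n)$, with $\rho_{n_0-1}^{-\beta}=0$. For $n\ge n_0-1$, consider the statement
\[
(I_n)\qquad h_z(x,|u(x)|)\equiv0\ \hbox{ whenever }n(z)>n,\quad\hbox{and}\quad|u|\le m_{n+1}+C_1\rho_n^{-\beta}\ \hbox{ in }\Omega.
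\]
It holds as soon as $m_n\ge|u|_\infty$. On the other hand, $(I_{n_0-1})$ implies $g(x,u)\equiv0$, and hence $u=0$. So it suffices to prove that $(I_n)$ implies $(I_{n-1})$ for $n\ge n_0$. Assume $(I_n)$.

\smallskip\noindent
{\sl Step 1: splitting of $u$.} Write $g(x,u)=f_1+f_2$, where $f_1=g(x,u)$ at the points with $|g(x,u)|=f(|u|)$ and $|u|\le2m_{n+1}$, and $f_1=0$ elsewhere. Then $|f_1|\le(2m_{n+1})^{1+\delta}$, and $f_1=0$ if $n\le n_0+1$. We claim that
\[
|f_2|\le\sum_{z\in L_n}F_z,\qquad F_z(x)=\beta N|x-z|^{-\beta-2}\,{\bf1}_{\{|x-z|\le2r_{n(z)}\}}.
\]
Where $|g(x,u)|=h_z(x,|u|)$, this follows from \eqref{hb} and $(I_n)$. Where $|u|>2m_{n+1}$, statement $(I_n)$ gives $|u|\le2C_1\rho_n^{-\beta}$. At such points $\rho_n\le r_n$ and $f(|u|)\le\rho_n^{-\beta-2}$, because $\beta\delta<2$. This proves the claim.

Write $u=v+w$, where $v,w\in H^1_0(\Omega)$ solve $-\Delta v=f_1$ and $-\Delta w=f_2$. Let $\Phi_z$ be the Newtonian potential of $F_z$. The potential of $|x|^{-\beta-2}$ is $|x|^{-\beta}/c_0$. Together with Newton's theorem on radial densities, this gives
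\begin{equation}\label{pot}
\Phi_z(x)\le C_1|x-z|^{-\beta},\qquad\Phi_z(x)\le Cr_{n(z)}^{N-2-\beta}|x-z|^{2-N}.
\end{equation}
Let $z(x)$ be a point of $L_n$ nearest to $x$. All the other points of $L_n$ are at distance at least $d_n/2$ from $x$. Since $|w|\le\sum_{z\in L_n}\Phi_z$, \eqref{scales} yields
\begin{equation}\label{w}
|w(x)|\le\Phi_{z(x)}(x)+Cd_n^{-N-\beta}\le\Phi_{z(x)}(x)+m_{n-3}.
\end{equation}

\smallskip\noindent
{\sl Step 2: the equation near a grid point.} Let $z\in L_n$, $|x-z|\le r_{n-2}$ and $|u(x)|\ge m_{n-3}$. We claim that
\begin{equation}\label{near}
|g(x,u)|\le h(|x-z|,|u|),\quad\hbox{with equality if $n(z)\le n-2$ and $|u|\ge2m_{n-3}$.}
\end{equation}
By \eqref{scales}, $z=z(x)$. Put $\theta=\min\{|u|,|x-z|^{-\beta}\}\ge m_{n-3}$. From $(I_n)$ we get $|u|\le m_{n+1}+C_1\theta$. Since $m_{n+1}=m_{n-3}^{1+o(1)}$ and $1+\delta<q-1$, it follows that $f(|u|)\le c_0\theta^{q-1}$. For $z'\in L_n\setminus\{z\}$ we have
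\[
h_{z'}(x,|u|)\le\beta N(d_n/2)^{-\beta-2}\le c_0\theta^{q-1},
\]
and for $z'\notin L_n$ this term vanishes by $(I_n)$. By \eqref{hb}, all these terms are at most $h(|x-z|,|u|)$. So is $h_z(x,|u|)$, and both its cut-off factors equal $1$ under the extra conditions in \eqref{near}. This proves the claim.

\smallskip\noindent
{\sl Step 3: $|v|\le Cm_{n-2}$.} If $n\le n_0+1$, then $v=0$. Let $n\ge n_0+2$ and $z\in L_{n-2}$. Since $2^{-\beta/2}m_{n-2}\ge2m_{n-3}$, \eqref{near} and the bound $|g|\le\beta N|t|^{q-1}$ allow us to apply Lemma \ref{sweep}$(ii)$ in $B_{r_{n-2}}(z)$. We obtain a point $x_z$ with $|x_z-z|=r_{n-2}$ and $|u(x_z)|\le(1+\beta)m_{n-2}$. By \eqref{pot} and \eqref{w}, $|v(x_z)|\le Cm_{n-2}$.

The global gradient estimate for Poisson's equation shows that $v$, extended by zero, has Lipschitz constant at most $C|f_1|_\infty\le Cm_{n+1}^{1+\delta}$. Every point of $\Omega$ lies within $Cd_{n-2}$ of $\partial\Omega$ or of some $x_z$. So the last limit in \eqref{scales} gives $|v|\le Cm_{n-2}$. Together with \eqref{w}, this yields
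\begin{equation}\label{u}
|u(x)|\le Cm_{n-2}+\Phi_{z(x)}(x)\quad\hbox{in }\Omega.
\end{equation}

\smallskip\noindent
{\sl Step 4: proof of $(I_{n-1})$.} Let $n(z)=n$. On $\partial B_{r_{n-1}}(z)$, by \eqref{u} and the second estimate in \eqref{pot},
\[
|u|\le Cm_{n-2}+C\Big(\frac{r_n}{r_{n-1}}\Big)^{N-2-\beta}m_{n-1}<2^{-\beta/2}m_{n-1}.
\]
By \eqref{near}, Lemma \ref{sweep}$(i)$ applies to $u$ and to $-u$ in this ball. Hence
\begin{equation}\label{off}
|u|\le m_{n-1}\quad\hbox{in }B_{r_{n-1}}(z)\supset B_{2r_n}(z).
\end{equation}
Therefore $h_z(x,|u(x)|)\equiv0$, which gives the first part of $(I_{n-1})$.

For the second part, let $x\in\Omega$. If $z(x)\in L_{n-1}$, then \eqref{u} and \eqref{pot} give $|u(x)|\le m_n+C_1\rho_{n-1}(x)^{-\beta}$. If $z(x)\notin L_{n-1}$, then either \eqref{off} applies, or $|x-z(x)|\ge r_{n-1}$ and $|u(x)|\le Cm_{n-2}+C_1m_{n-1}$. In both cases $|u(x)|\le m_n$. This proves $(I_{n-1})$, and the theorem follows.
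\end{proof}

\begin{remark}
The example extends to every $s\ge0$ when $p=2$. With $g$ as above, put
\[
A=\tfrac12(1+t^2)^s|\xi|^2,\qquad\phi(t)=\int_0^t(1+\tau^2)^{s/2}d\tau,\qquad\tilde g(x,t)=g(x,\phi(t))\phi'(t).
\]
A function $u\in X$ solves \eqref{euler} with right-hand side $\tilde g$ if and only if $\phi(u)$ solves the problem in Theorem \ref{counter}. So $u=0$ is the only bounded solution for $\lambda=1$, whereas Theorem \ref{ae} gives infinitely many for a.e.\ $\lambda$.

Here $\tilde g=O(|t|^{q(s+1)-1})$, and its primitive satisfies $\tilde G\ge c|t|^\mu-C$ with $\mu=(2+\delta)(s+1)$. With this $\mu$, all the hypotheses of \cite[Theorems 4.1 and 4.3]{CPS} hold except the Ambrosetti--Rabinowitz condition. In those theorems, therefore, that condition cannot be replaced by the growth bound which it implies.
\end{remark}

\end{document}
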